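\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tP}{\tilde{P}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{construction}[equation]{Construction}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{A Short Proof of Ihringer's Switching Theorem for Polar Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ihringer showed that the collinearity graph of a finite classical polar space stays strongly regular, with the same parameters, when it is rewired by permuting parallel hyperplanes in certain affine subspaces. We deduce this in a few lines from the fact that such permutations keep the intersection sizes of hyperplanes. The proof needs no count of common neighbors, no switching theorem, no design parameters and no eigenvalues. For rank at least $3$ we also determine exactly when the new graph is isomorphic to the old one.
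\end{abstract}

\section{Introduction}

The collinearity graph of a finite classical polar space of rank at least $3$ is not determined by its parameters. For symplectic spaces and quadrics over $\bbF_2$, Abiad and Haemers \cite{AH} and Barwick, Jackson and Penttila \cite{BJP} showed this with Godsil-McKay switching \cite{GM}. Ihringer \cite{I} found a construction for all types and all fields (Construction \ref{constr:main} below). He proved that it gives strongly regular graphs by counting common neighbors for each kind of pair of vertices.

Shorter arguments followed. Ihringer and Munemasa \cite{IM} obtained the case of a single transposition of hyperplanes from the switching of Wang, Qiu and Hu \cite{WQH}. Brouwer, Ihringer and Kantor \cite[Section 7]{BIK} observed that such transpositions can be iterated within a generator, and they proved a variant for symmetric designs by counting. The closest work to this note is the design switching theorem of Ihringer and Simoens \cite[Theorem 1]{IS}. From the incidence matrices of two $(r,\lambda)$-designs they build the matrix $(N_1N_2^T-\lambda J)/(r-\lambda)$. They then use the design equations and double counting to show that it is orthogonal and that it maps blocks to the corresponding blocks. Applying their theorem to the affine spaces of the construction, one after another, and comparing spectra gives Ihringer's theorem. This is the shortest earlier proof that we know.

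We also conjugate by an orthogonal matrix, but we do not have to compute it or verify a formula for it. Ihringer and Simoens point out that a switching must preserve the intersection sizes of the blocks. Here this condition alone produces the matrix, since two families of vectors with the same inner products differ by an orthogonal map. So the design property, the formula and the double counts all drop out. All affine spaces are handled at once, and the only numbers in the proof are the intersection sizes of two affine hyperplanes. The fact about inner products is standard, and its use for cospectral graphs goes back to the congruent matrices of Godsil and McKay \cite{GM}. Our contribution is the reduction of the whole theorem to it.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:switching} contains the construction and the proof. Section \ref{sec:noniso}, which is independent of that proof, extends the non-isomorphism result of \cite{I} from one example to a criterion for all graphs of the construction. Section \ref{sec:open} raises a question.

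\section{Preliminaries}\label{sec:prelim}

All facts in this section are textbook material; see \cite[Chapters 1 and 2]{BVM} for strongly regular graphs and polar spaces. Dimensions are vector space dimensions, and we identify a subspace with its set of points ($1$-dimensional subspaces). We write $I$, $J$ and $\one$ for the identity matrix, the all-ones matrix and the all-ones vector.

\subsection{Projective and Affine Spaces}

Let $P$ be a vector space of dimension $d \geq 2$ over $\bbF_q$ and let $L$ be a hyperplane of $P$. The $q^{d-1}$ points of $\tP = P \setminus L$ form an affine space. Each hyperplane of $P$ other than $L$ cuts out a hyperplane of $\tP$, and we use the same name for both. Two of them are \emph{parallel} if they meet $L$ in the same subspace. Every parallel class partitions $\tP$. As subsets of $\tP$, two hyperplanes satisfy
\begin{equation}\label{eq:sizes}
 |H \cap H'| =
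 \begin{cases}
  q^{d-2} & \text{if $H = H'$,}\\
  0 & \text{if $H \neq H'$ are parallel,}\\
  q^{d-3} & \text{if $H$ and $H'$ are not parallel.}
 \end{cases}
\end{equation}

A \emph{pencil} consists of the $q+1$ hyperplanes of $P$ on a subspace of dimension $d-2$. A pencil that contains $L$ consists of $L$ and a parallel class. Any other pencil consists of the hyperplanes of $\tP$ that contain $H \cap H'$, where $H$ and $H'$ are any two of its members.

\subsection{Polar Spaces}

Fix a polar space of rank $d \geq 2$ over $\bbF_q$ of type $O^+(2d,q)$, $U(2d,q)$, $Sp(2d,q)$, $O(2d+1,q)$, $U(2d+1,q)$ or $O^-(2d+2,q)$, where $q$ is a square in the unitary cases. In this order, put $e = 0, \frac12, 1, 1, \frac32, 2$. A subspace on which the defining form vanishes is \emph{isotropic}. The maximal isotropic subspaces have dimension $d$ and are called \emph{generators}. Let $X$ be the set of isotropic points, and let $S^\perp$ be the set of points of $X$ perpendicular to $S$. We use the following properties.
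\begin{enumerate}
 \item[(P1)] If $P$ is a generator, then $P^\perp = P$.
 \item[(P2)] If $x \in X$ and $S$ is isotropic, then $x^\perp \cap S$ is $S$ or a hyperplane of $S$.
 \item[(P3)] Exactly $q^e+1$ generators contain a given isotropic subspace of dimension $d-1$.
 \item[(P4)] Every generator is disjoint from some generator. (This is only needed in Section \ref{sec:noniso}.)
\end{enumerate}

In the \emph{collinearity graph} $\Gamma_0$ on $X$, distinct points are adjacent when they are perpendicular. This graph is strongly regular. We call its parameters $(v_0,k_0,\lambda_0,\mu_0)$; their values play no role below. The entries of the square of an adjacency matrix are numbers of common neighbors. So a graph on $X$ with adjacency matrix $A$ is strongly regular with these parameters if and only if
\begin{equation}\label{eq:srg}
 A^2 = k_0 I + \lambda_0 A + \mu_0 (J - I - A).
\end{equation}

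\section{Subgeometry Switching}\label{sec:switching}

\begin{construction}[{Ihringer \cite[Construction 3.1]{I}}]\label{constr:main}
Fix an isotropic subspace $L$ of dimension $d-1$. Let $P_1,\ldots,P_m$ be the $m = q^e+1$ generators on $L$, and put $\tP_i = P_i \setminus L$. Then $X$ is the disjoint union of
\[
 L, \qquad Y = L^\perp \setminus L = \tP_1 \sqcup \dots \sqcup \tP_m, \qquad Z = X \setminus L^\perp .
\]
For $z \in Z$ the set $H_i(z) = z^\perp \cap \tP_i$ is a hyperplane of $\tP_i$ by {\upshape(P2)}.

For each $i$ choose a permutation $\sigma_i$ of the hyperplanes of $\tP_i$ that maps parallel classes to parallel classes. The graph $\Gamma = \Gamma(L,\sigma_1,\ldots,\sigma_m)$ arises from $\Gamma_0$ by joining each $z \in Z$ to $\bigcup_i H_i(z)^{\sigma_i}$ instead of $\bigcup_i H_i(z)$. All other adjacencies are kept.
\end{construction}

We allow $\sigma_i$ to fix each parallel class or to permute the classes. For a hyperplane $H$ of $\tP_i$ we abbreviate $H^{\sigma_i}$ to $H^\sigma$.

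\begin{theorem}[{Ihringer \cite[Theorem 3.3]{I}}]\label{thm:main}
For every choice of $L$ and $\sigma_1,\ldots,\sigma_m$, the graph $\Gamma$ is strongly regular with parameters $(v_0,k_0,\lambda_0,\mu_0)$.
\end{theorem}

One standard lemma suffices.

\begin{lemma}\label{lem:gram}
Let $u_1,\ldots,u_t$ and $w_1,\ldots,w_t$ be vectors in $\bbR^n$ with $u_a^T u_b = w_a^T w_b$ for all $a,b$. Then there is an orthogonal matrix $R$ with $Ru_a = w_a$ for all $a$.
\end{lemma}
\begin{proof}
The vectors $\sum c_a u_a$ and $\sum c_a w_a$ always have the same length. So sending the first to the second is a well-defined linear isometry between the two spans. Extend it by any isometry between their orthogonal complements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\chi_S \in \bbR^Y$ for the characteristic vector of $S \subseteq Y$. Let $H$ and $H'$ run through the hyperplanes of all the $\tP_i$. By \eqref{eq:sizes}, and as the $\tP_i$ are disjoint, $|H \cap H'| = |H^\sigma \cap H'^\sigma|$. Thus Lemma \ref{lem:gram} gives an orthogonal matrix $R$ with
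\[
 R\chi_H = \chi_{H^\sigma} \quad\text{for all } H.
\]
Summing over a parallel class shows that $R$ fixes each $\chi_{\tP_i}$, and hence $R\one = \one$.

With the points of $Y$ listed first, the adjacency matrices of $\Gamma_0$ and $\Gamma$ have the form
\[
 A_0 = \begin{pmatrix} K & B_0 \\ B_0^T & C \end{pmatrix},
 \qquad
 A = \begin{pmatrix} K & B \\ B^T & C \end{pmatrix}.
\]
If $x \in \tP_i$, then $x^\perp \cap L^\perp = P_i^\perp = P_i$ by (P1). So $Y$ induces the disjoint union of the cliques $\tP_i$, that is, $K = \sum_i \chi_{\tP_i}\chi_{\tP_i}^T - I$. Therefore $RKR^T = K$. The column of a point of $L$ is $\one$ in both $B_0$ and $B$. The column of $z \in Z$ is $\sum_i \chi_{H_i(z)}$ in $B_0$ and $\sum_i \chi_{H_i(z)^\sigma}$ in $B$. Therefore $RB_0 = B$.

Hence conjugation by the orthogonal matrix $\operatorname{diag}(R,I)$ sends $A_0$ to $A$, and it fixes $I$ and $J$. As $A_0$ satisfies \eqref{eq:srg}, so does $A$.
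\end{proof}

\begin{rem}
The same lines prove that the graphs of \cite[Section 7]{BIK} are strongly regular. There $Y$ is a generator, so $K = J-I$, and each hyperplane $H$ of $Y$ is replaced by a block $H^\varphi$ of a symmetric design with the same parameters. Apply Lemma \ref{lem:gram} to the families $(\one,\chi_H)$ and $(\one,\chi_{H^\varphi})$.
\end{rem}

\section{Non-Isomorphy}\label{sec:noniso}

From now on $d \geq 3$. As in \cite[Section 4]{I}, we distinguish graphs by looking at triangles, but a lower bound will replace the exact counts used there. For a triangle $x,y,z$ of a graph, let $D(x,y,z)$ be the set of common neighbors of $x$ and $y$ that are neither equal nor adjacent to $z$.

\begin{lemma}\label{lem:gap}
In $\Gamma_0$ every nonempty set $D(x,y,z)$ has at least $q^{d-1+e}$ elements.
\end{lemma}
\begin{proof}
Here $D(x,y,z) = (x^\perp \cap y^\perp) \setminus z^\perp$. Let $w$ be in this set and let $G$ be a generator on $x$, $y$ and $w$. Then $z \notin G$, and $M = G \cap z^\perp$ is a hyperplane of $G$ that contains $x$ and $y$. By (P3), there are $q^e$ generators on $M$ other than $\langle M,z\rangle$. By (P1) and (P2), each of them meets $z^\perp$ exactly in $M$, so its $q^{d-1}$ points outside $M$ lie in $D(x,y,z)$. These $q^e$ sets of points are pairwise disjoint.
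\end{proof}

\begin{lemma}\label{lem:pencil}
Suppose that $\Gamma \cong \Gamma_0$. Let $E$, $F$, $H$ be distinct hyperplanes of $\tP_i$ in a pencil that does not contain $L$. Then $E^\sigma \cap F^\sigma \subseteq H^\sigma$.
\end{lemma}
\begin{proof}
By (P4) there is a generator $P'$ disjoint from $P_i$. By (P1) the form pairs $P'$ and $P_i$ nondegenerately. So $x \mapsto x^\perp \cap P_i$ is a bijection from the points of $P'$ to the hyperplanes of $P_i$, under which lines correspond to pencils. Let $x$, $y$, $z$ correspond to $E$, $F$, $H$. These three points lie on a line and in $Z$, so they form a triangle of $\Gamma$.

Consider $D(x,y,z)$ in $\Gamma$. It is contained in $Y$, since $x^\perp \cap y^\perp \subseteq z^\perp$ and adjacencies outside $Y$ are unchanged. As $E$ and $F$ are not parallel, $x^\perp \cap L \neq y^\perp \cap L$. So for every $j$ the hyperplanes $H_j(x)$ and $H_j(y)$ are not parallel, and neither are their images under $\sigma_j$. By \eqref{eq:sizes},
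\[
 |D(x,y,z)| \leq (q^e+1)q^{d-3} < q^{d-1+e}.
\]
Since $\Gamma \cong \Gamma_0$, Lemma \ref{lem:gap} shows that $D(x,y,z)$ is empty. Its intersection with $\tP_i$ is $(E^\sigma \cap F^\sigma) \setminus H^\sigma$.
\end{proof}

\begin{theorem}\label{thm:iso}
The graph $\Gamma$ is isomorphic to $\Gamma_0$ if and only if each $\sigma_i$ is induced by a permutation of the points of $\tP_i$.
\end{theorem}
\begin{proof}
If each $\sigma_i$ is induced by a permutation $\tau_i$, then the map that acts as $\tau_i$ on $\tP_i$ and fixes $L \cup Z$ pointwise is an isomorphism from $\Gamma_0$ to $\Gamma$.

Conversely, let $\Gamma \cong \Gamma_0$, and extend $\sigma_i$ to all hyperplanes of $P_i$ by fixing $L$. Then $\sigma_i$ maps pencils to pencils. For the pencils containing $L$ this is the hypothesis on $\sigma_i$, and for the others it is Lemma \ref{lem:pencil}. So $\sigma_i$ is a collineation of the dual space of $P_i$, and it permutes the hyperplanes of that dual space, which are the points of $P_i$. This gives a permutation $\tau_i$ of the points of $P_i$ such that $p \in H$ if and only if $p^{\tau_i} \in H^{\sigma_i}$. Taking $H = L$ shows that $\tau_i$ preserves $\tP_i$.
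\end{proof}

The following contains \cite[Corollary 4.4]{I}, where $\sigma_2,\ldots,\sigma_m$ are the identity.

\begin{cor}
If $\sigma_1$ is the transposition of two distinct parallel hyperplanes $H$ and $H'$, then $\Gamma \not\cong \Gamma_0$, whatever $\sigma_2,\ldots,\sigma_m$ are.
\end{cor}
\begin{proof}
As $d \geq 3$, some pencil contains $H$ but not $L$. Two further members $E$ and $F$ of this pencil are not parallel to $H$, so $\sigma_1$ fixes them. The nonempty set $E^\sigma \cap F^\sigma = E \cap F$ lies in $H$ and therefore misses $H^\sigma = H'$. Now apply Lemma \ref{lem:pencil}.
\end{proof}

\section{Open Problems}\label{sec:open}

Theorem \ref{thm:iso} compares a switched graph with $\Gamma_0$ only. Isomorphisms for the switching on a single generator are studied in \cite[Section 7]{BIK}. We have not settled the corresponding problem when several generators are switched.

\begin{question}
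When are $\Gamma(L,\sigma_1,\ldots,\sigma_m)$ and $\Gamma(L,\sigma_1',\ldots,\sigma_m')$ isomorphic?
\end{question}

\end{document}
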